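\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\cp}{\mathcal P}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{\bf An elementary proof of the $L(\log L)^{\epsilon}$ endpoint estimate for maximal singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hyt\"onen--P\'erez inequality
\[
\|T^*f\|_{L^{1,\infty}(w)}\lesssim\frac1\epsilon\int_{\R^n}|f|\,M_{L(\log L)^\epsilon}w\,dx,
\qquad w\ge0,\quad 0<\epsilon\le1,
\]
for the maximal truncation $T^*$ of a Calder\'on--Zygmund operator. It is deduced from the classical case $w=1$ by the Vitali covering lemma and H\"older's inequality for a series. The proof uses no sparse domination and no earlier weighted inequality. In a separate argument, which does use sparse domination, we prove the $L\log\log L$ estimate conjectured by the same authors.
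\end{abstract}

\section{Introduction and main results}

Muckenhoupt and Wheeden asked whether the Fefferman--Stein inequality \cite{FS}
\begin{equation}\label{fs}
\|Mf\|_{L^{1,\infty}(w)}\le c_n\int_{\R^n}|f|\,Mw\,dx
\end{equation}
remains true, for all weights $w$, with a singular integral on the left. Reguera \cite{R} showed that it does not for a dyadic model, and Reguera and Thiele \cite{RT} did the same for the Hilbert transform. A slightly larger maximal function on the right is enough, however. P\'erez \cite{P} proved that $M_{L(\log L)^\epsilon}w$ works for each $\epsilon>0$, and Hyt\"onen and P\'erez obtained the following quantitative form for maximal truncations.

\begin{theorem}[{\cite[Theorem 1.1]{HP}}]\label{main}
For every Calder\'on--Zygmund operator $T$ on $\R^n$ there is a constant $c_T$ such that, for all weights $w$ and all $0<\epsilon\le1$,
\begin{equation}\label{goal}
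\|T^*f\|_{L^{1,\infty}(w)}\le\frac{c_T}{\epsilon}\int_{\R^n}|f|\,M_{L(\log L)^\epsilon}w\,dx.
\end{equation}
\end{theorem}

Our main purpose is to give a simpler proof of this theorem.

The proof in \cite{HP} reduces to sparse operators, proves a sharp two weight $L^p$ bound with the Rubio de Francia algorithm, and ends with a Calder\'on--Zygmund decomposition. The simplest earlier proof that we know is due to Domingo-Salazar, Lacey and Rey \cite{DLR}, and it covers smaller Orlicz functions as well. It also starts from sparse domination. After removing an exceptional set by \eqref{fs}, it sorts the sparse cubes by the averages of $f$ and then by generations. One part of the resulting sum is estimated by Orlicz duality and the other is absorbed.

The proof in Section \ref{sec:main} needs none of these steps. The only theorem on singular integrals that it uses is the unweighted weak type $(1,1)$ of $T^*$, which is also the input to sparse domination. A covering argument shows that
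\[
\|T^*g\|_{L^{1,\infty}(u)}\lesssim\lambda\|g\|_{L^1}\qquad\text{if } Mu\le\lambda \text{ on }\{g\ne0\}.
\]
We apply this to the part of $f$ where $M_{L(\log L)^\epsilon}w\approx e^j$, with the weight $u=w(1+|\log w-j|)^\epsilon$. The logarithmic factor then allows us to sum over $j$ by H\"older's inequality.

The individual devices have precedents. Lemma \ref{cotlar} is the usual kernel computation behind Cotlar's inequality, and the proof of Lemma \ref{cover} is modelled on the classical estimate of a Carleson measure by a nontangential maximal function; see \cite{St} for both. Truncating weak $L^1$ functions before adding them goes back to Stein and Weiss \cite{SW}. Splitting along the level sets of a weight is used by Sawyer \cite{Sa}, and the exponent $p=1+\epsilon/2$ already appears in \cite{HP}.

Hyt\"onen and P\'erez also conjectured the following stronger estimate, which we prove in the last section.

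\begin{theorem}\label{loglog}
For every Calder\'on--Zygmund operator $T$ on $\R^n$ and every weight $w$,
\[
\|T^*f\|_{L^{1,\infty}(w)}\le c_T\int_{\R^n}|f|\,M_{L\log\log L}w\,dx.
\]
\end{theorem}

This was known with an extra factor $(\log\log\log L)^{\alpha}$, $\alpha>1$, by \cite{DLR}. Caldarelli, Lerner and Ombrosi \cite{CLO} showed that no Young function that is $o(t\log\log t)$ works for the Hilbert transform, and the borderline case is listed as open in \cite{RR}. Theorem \ref{loglog} relies on the dyadic theory recalled in Section \ref{sec:dyadic}. The proof of Theorem \ref{main} is independent of it and is complete at the end of Section \ref{sec:main}.

\section{Basic definitions and notation}

A weight is a nonnegative locally integrable function. We write $w(E)=\int_Ew$, $\avg{g}_Q=|Q|^{-1}\int_Qg$ and $\|g\|_{L^{1,\infty}(w)}=\sup_{s>0}s\,w(\{|g|>s\})$. The constants implicit in $\lesssim$ depend only on $n$ and $T$.

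\subsection{Singular integrals}

A Calder\'on--Zygmund operator $T$ is an $L^2(\R^n)$-bounded linear operator that is given, off the support of the function, by a kernel $K$ with $|K(x,y)|\le c|x-y|^{-n}$ and, for some $\gamma>0$,
\[
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le c\,\frac{|x-z|^\gamma}{|x-y|^{n+\gamma}}
\qquad\text{if } 2|x-z|<|x-y|.
\]
Its truncations and its maximal truncation are
\[
T_\rho f(x)=\int_{|y-x|>\rho}K(x,y)f(y)\,dy,\qquad T^*f=\sup_{\rho>0}|T_\rho f|.
\]
Let $Mg(x)=\sup_{Q\ni x}\avg{|g|}_Q$, where $Q$ ranges over open cubes with sides parallel to the axes. We use the classical unweighted bounds (see \cite[Chapters 2 and 5]{Duo})
\begin{equation}\label{weak}
|\{Mg>s\}|+|\{T^*g>s\}|\lesssim\frac{\|g\|_{L^1}}{s},\qquad g\in L^1(\R^n),\quad s>0.
\end{equation}

\subsection{Orlicz maximal functions}\label{orlicz}

For a Young function $A$, set
\[
\|w\|_{A,Q}=\inf\{\lambda>0:\avg{A(w/\lambda)}_Q\le1\},\qquad M_Aw(x)=\sup_{Q\ni x}\|w\|_{A,Q}.
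\]
By monotone convergence, $\|w\|_{A,Q}\le\lambda$ implies $\avg{A(w/\lambda)}_Q\le1$. The operators $M_{L(\log L)^\epsilon}$ and $M_{L\log\log L}$ correspond respectively to
\[
\Phi(t)=t(1+\log^+t)^\epsilon,\qquad \Psi(t)=t\big(1+\log(1+\log^+t)\big).
\]
In both theorems we may assume that $w$ is not zero a.e.\ and that the right side is finite. Since $\Phi(t),\Psi(t)\ge t$, both maximal functions dominate $Mw(x)\ge c_w(1+|x|)^{-n}$, where $c_w>0$. Hence every integral $T_\rho f(x)$ converges absolutely.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Two lemmas}

The first lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{cotlar}
There is $c_0=c_0(n,T)$ such that, if $g\in L^1$ vanishes a.e.\ on $B(x,d)$, then
\[
T^*g(x)\le T^*g(z)+c_0Mg(z)\qquad\text{for all } z\in B(x,d/2).
\]
\end{lemma}

\begin{proof}
As $T_\rho g(x)=T_dg(x)$ for $\rho<d$, it suffices to consider $\rho\ge d$. To pass from $T_\rho g(x)$ to $T_\rho g(z)$, first replace $K(x,y)$ by $K(z,y)$ on $\{|y-x|>\rho\}$, where the regularity estimate applies. Then replace this domain by $\{|y-z|>\rho\}$. The two domains differ only where $\rho/2\le|y-z|\le3\rho/2$, and there we use the size estimate. Summing over dyadic annuli,
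\[
|T_\rho g(x)-T_\rho g(z)|\lesssim\int_{|y-z|\ge\rho/2}\frac{\rho^\gamma\,|g(y)|}{|y-z|^{n+\gamma}}\,dy\lesssim Mg(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{cover}
Let $u\ge0$ be measurable and $\lambda>0$. If $g\in L^1$ vanishes outside $F=\{Mu\le\lambda\}$, then
\[
u(\{T^*g>s\})\lesssim\frac{\lambda}{s}\,\|g\|_{L^1},\qquad s>0.
\]
\end{lemma}

\begin{proof}
The set $F$ is closed, and we may assume that it is nonempty. Let
\[
E=\{T^*g>s\},\qquad G=\{T^*g+c_0Mg>s\}.
\]
By \eqref{weak} we have $|G|\lesssim\|g\|_{L^1}/s$, so it suffices to prove $u(E)\lesssim\lambda|G|$. Since $u\le Mu\le\lambda$ a.e.\ on $F$, we have $u(E\cap F)\le\lambda|G|$.

For $x\in E\setminus F$, the ball $B(x,\frac12\operatorname{dist}(x,F))$ is contained in $G$ by Lemma \ref{cotlar}. In particular, these balls have bounded radii. The Vitali covering lemma selects disjoint balls $B_i$ among them such that the $5B_i$ cover $E\setminus F$. The cube circumscribed about $5B_i$ contains a point of $F$, so $u(5B_i)\lesssim\lambda|B_i|$. Therefore $u(E\setminus F)\lesssim\lambda\sum_i|B_i|\le\lambda|G|$.
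\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $v=M_\Phi w$. By homogeneity it suffices to estimate $w(\{T^*f>1\})$. For $j\in\Z$ define
\[
f_j=f\chi_{\{e^{j-1}<v\le e^j\}},\qquad \ell_j=1+|\log w-j|,\qquad w_j=w\,\ell_j^{\,\epsilon},
\]
with $w_j=0$ where $w=0$. Since $v>0$ and $\int|f|v<\infty$, we have $f_j\in L^1$ and $f=\sum_jf_j$ a.e. The truncated integrals converge absolutely, so $T^*f\le\sum_jT^*f_j$.

The function $t(1+|\log t|)^\epsilon$ equals $\Phi(t)$ for $t\ge1$ and is at most $1$ for $t<1$. Hence $w_j\le e^j\big(1+\Phi(w/e^j)\big)$, and averaging gives $Mw_j\le2e^j$ on $\{v\le e^j\}$. By Lemma \ref{cover},
\begin{equation}\label{piece}
w_j(\{T^*f_j>s\})\lesssim\frac{e^j}{s}\,\|f_j\|_{L^1},\qquad s>0.
\end{equation}

Now let $a_j=\min(T^*f_j,1)$ and $p=1+\epsilon/2$. At a point where $T^*f>1$ and $0<w<\infty$, we have $\sum_ja_j\ge1$ and $\sum_j\ell_j^{-2}\le2\sum_{k\ge1}k^{-2}<4$. At such a point H\"older's inequality gives
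\[
1\le\Big(\sum_ja_j\Big)^p\le\Big(\sum_j\ell_j^{-2}\Big)^{p-1}\sum_ja_j^p\,\ell_j^{\,2(p-1)}\le2\sum_ja_j^p\,\ell_j^{\,\epsilon}.
\]
Integrating against $w$ and using \eqref{piece}, we obtain
\begin{align*}
w(\{T^*f>1\})&\le2\sum_j\int_{\R^n}a_j^p\,w_j\,dx
=2\sum_j\int_0^1p\,s^{p-1}\,w_j(\{T^*f_j>s\})\,ds\\
&\lesssim\frac{p}{p-1}\sum_je^j\|f_j\|_{L^1}
\le\frac{3e}{\epsilon}\int_{\R^n}|f|\,v\,dx.
\end{align*}
This proves \eqref{goal}.\qed

\section{Dyadic theory}\label{sec:dyadic}

We turn to Theorem \ref{loglog}. A subfamily $\cs$ of a dyadic grid is \emph{sparse} if, for each $Q\in\cs$, the cubes of $\cs$ strictly inside $Q$ cover at most half of $Q$. Put $T^{\cs}f=\sum_{Q\in\cs}\avg{f}_Q\chi_Q$. We use the following pointwise form of Lerner's theorem \cite{Le}.

\begin{theorem}[Lacey {\cite[Theorem 4.2]{La}}]\label{sparse}
If $f\in L^1(\R^n)$ has compact support, there are sparse families $\cs_1,\dots,\cs_{3^n}$, each in some dyadic grid, such that $T^*f\lesssim\sum_kT^{\cs_k}|f|$ a.e.
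\end{theorem}

\begin{remark}
In \cite{HP}, Theorem \ref{main} is derived from the estimate
\[
\|T^*f\|_{L^p(w)}\lesssim p'\,\|M_{\bar A}\|_{L^{p'}\to L^{p'}}\|fV\|_{L^p},\qquad V=M_A(w^{1/p}),\quad 1<p<\infty,
\]
where $\bar A$ is the Young function complementary to $A$. We have no need of it, but it follows from Theorem \ref{sparse} by the standard computation for bump conditions (compare \cite{Le}). For $f,h\ge0$, H\"older's inequality in Orlicz spaces and sparseness give
\[
\int(T^{\cs}f)\,w^{1/p}h\le2\sum_{Q\in\cs}\avg{fV}_Q\|h\|_{\bar A,Q}\,|Q|\le4\int M(fV)\,M_{\bar A}h.
\]
One concludes by H\"older's inequality, the bound $\|M\|_{L^p\to L^p}\lesssim p'$ and duality.
\end{remark}

\section{Proof of Theorem \ref{loglog}}

Since $T^*f\le\liminf_{r\to\infty}T^*(f\chi_{B(0,r)})$, we may assume that $f$ has compact support. By Theorem \ref{sparse}, monotone convergence and homogeneity, it suffices to show
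\[
W:=w(\{T^{\cs}f>1\})\lesssim\int f\,M_\Psi w
\]
for $f\ge0$ and a finite sparse family $\cs$. Replace $w$ by its restriction to $\{T^{\cs}f>1\}$, and then delete the cubes with $w(Q)=0$. Now $W=w(\R^n)<\infty$, and $T^{\cs}f>1$ holds $w$-a.e.

As in \cite{DLR}, we shall cut families of cubes after a suitable number of generations. Here the families and the numbers are determined by the weight instead of by the averages of $f$.

\subsection{Principal cubes}

Write $u_Q=\avg{w}_Q$ and form the usual tree $\cp$ of principal cubes. Its roots are the maximal cubes of $\cs$. The children of $P\in\cp$ are the maximal cubes $R\in\cs$ inside $P$ with $u_R>4u_P$; their total measure is at most $|P|/4$. Denote by $\widehat P$ the parent of $P$ in this tree. Define
\[
N_P=\sum_{R\in\cp,\,R\subseteq P}\chi_R,\qquad
L_P=\frac1{w(P)}\int_P(1+\log N_P)\,w,\qquad
\lambda_P=\max_{R\in\cp,\,R\supseteq P}u_RL_R,
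\]
and put $y_P=1/L_P$ and $z_P=u_P/\lambda_P$. Then $0<z_P\le y_P\le1$.

Part (b) of the next lemma is in the spirit of the entropy bounds of Treil and Volberg \cite{TV}, which Rahm \cite{Ra} brought to this endpoint. The quadratic function used for (c) is familiar from proofs of Doob's $L^2$ inequality.

\begin{lemma}\label{tree}
The following hold.
\begin{itemize}
\item[\rm(a)] $\lambda_P\le11\,M_\Psi w$ a.e.\ on $P$, for each $P\in\cp$.
\item[\rm(b)] $\sum_{P\in\cp}e^{-2L_P}w(P)\le W$.
\item[\rm(c)] $\sum_{P}(z_P-z_{\widehat P})^2w(P)\le W$, where the sum omits the roots.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $t\ge0$ and $k\ge1$ we have $t(1+\log k)\le\Psi(t)+ke^{k-1}$, as one sees by considering $t\ge e^{k-1}$ and $t<e^{k-1}$. For $R\in\cp$ with $\|w\|_{\Psi,R}<\infty$, take $t=w/\|w\|_{\Psi,R}$ and $k=N_R$, and average over $R$. Since $|\{N_R=k\}|\le4^{1-k}|R|$,
\[
u_RL_R\le\Big(1+\sum_{k\ge1}k(e/4)^{k-1}\Big)\|w\|_{\Psi,R}\le11\,\|w\|_{\Psi,R}.
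\]

(b) Jensen's inequality gives $e^{-2L_P}w(P)\le e^{-2}\int_PN_P^{-2}w$. For fixed $x$, the numbers $N_P(x)$ with $P\ni x$ are distinct positive integers. So the sum is at most $e^{-2}(\pi^2/6)W$.

(c) Fix $P$, let $R$ range over its children, and let $P^\circ=P\setminus\bigcup_RR$. Since $N_P\ge N_R$, we have $w(P)L_P\ge w(P^\circ)+\sum_Rw(R)L_R$. The function $1/t$ is decreasing and convex, so
\begin{equation}\label{sub}
w(P)y_P\le w(P^\circ)+\sum_Rw(R)y_R.
\end{equation}
Let $\beta(y,z)=2yz-z^2=y^2-(y-z)^2$. For $z>0$ this is affine and increasing in $y$, and $\beta(1,z)\le1$. Because $z_R=\min(y_R,u_R/\lambda_P)$ and $u_R/\lambda_P>z_P$, the number $z_R$ lies in the closed interval with endpoints $z_P$ and $y_R$. Hence
\[
\beta(y_R,z_P)\le\beta(y_R,z_R)-(z_R-z_P)^2.
\]
With $b_P=w(P)\beta(y_P,z_P)\ge0$, it follows from \eqref{sub} that
\[
b_P\le w(P^\circ)+\sum_Rw(R)\beta(y_R,z_P)\le w(P^\circ)+\sum_R\big(b_R-(z_R-z_P)^2w(R)\big).
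\]
Sum over $P\in\cp$. The terms $b_R$ cancel, leaving only the nonnegative terms of the roots on the left. The sets $P^\circ$ are disjoint, so (c) follows.
\end{proof}

\subsection{The number of generations}

Call $P\in\cp$ a \emph{jump} if it is a root or if $\lambda_P>2\lambda_{\widehat P}$. Set
\[
D_P=\begin{cases}10\,z_P^{-1}&\text{if $P$ is a jump,}\\[2pt] 10\,z_P^{-1/2}&\text{otherwise.}\end{cases}
\]
For a jump, $\lambda_P=u_PL_P$. Thus $D_P=10L_P$, and $2^{-D_P}\le2^{-7}e^{-2L_P}$ because $L_P\ge1$. For any other cube, $z_P\ge2z_{\widehat P}$. Since $2^{-10t}\le2^{-6}t^{-4}$ for $t\ge1$, we then have $2^{-D_P}\le2^{-6}z_P^2\le2^{-4}(z_P-z_{\widehat P})^2$. Parts (b) and (c) of Lemma \ref{tree} give
\begin{equation}\label{small}
\sum_{P\in\cp}2^{-D_P}w(P)\le(2^{-7}+2^{-4})W\le W/8.
\end{equation}

Next, consider the chain of principal cubes containing a point $x$, and let $\lambda$ be the value of $\lambda_P$ at the smallest one. Along the chain $u_P\le\lambda_P\le\lambda$. As the cubes decrease, $\lambda_P$ is nondecreasing and at least doubles at each jump after the root, while $u_P$ at least quadruples at each step. Summing two geometric series and using Lemma \ref{tree}(a), we find that for a.e.\ $x$
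\begin{equation}\label{chain}
\sum_{P\ni x}u_PD_P\le10\sum_{\substack{P\ni x\\ P\text{ a jump}}}\lambda_P+10\sum_{P\ni x}\sqrt{u_P\lambda}\le40\lambda\le440\,M_\Psi w(x).
\end{equation}

\subsection{End of the proof}

For $P\in\cp$, let $\cs(P)$ consist of the cubes $Q\in\cs$ for which $P$ is the smallest principal cube containing $Q$. These cubes satisfy $u_Q\le4u_P$. Split $\cs(P)$ into generations $\cs_0(P)=\{P\},\cs_1(P),\dots$ by repeatedly removing the maximal cubes. The cubes of $\cs_k(P)$ are disjoint and, by sparseness, have total measure at most $2^{-k}|P|$.

Let $\Omega$ be the union of the cubes in $\cs_{\lceil D_P\rceil}(P)$ over all $P\in\cp$. By \eqref{small},
\[
w(\Omega)\le\sum_{P\in\cp}4u_P\,2^{-D_P}|P|\le W/2.
\]
Outside $\Omega$, only the generations $0\le k<\lceil D_P\rceil$ contribute to $T^{\cs}f$, and there are at most $2D_P$ of them. Since $\avg{f}_Qw(Q)=u_Q\int_Qf$, we conclude from \eqref{chain} that
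\begin{align*}
\frac W2\le\int_{\R^n\setminus\Omega}(T^{\cs}f)\,w
&\le\sum_{P\in\cp}\ \sum_{k<\lceil D_P\rceil}\ \sum_{Q\in\cs_k(P)}u_Q\int_Qf\\
&\le8\sum_{P\in\cp}u_PD_P\int_Pf\lesssim\int_{\R^n}f\,M_\Psi w.
\end{align*}
This proves Theorem \ref{loglog}.\qed

\end{document}
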